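\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\bs}{\mathbf s}
\newcommand{\eps}{\varepsilon}

\title[Convolution operators with hypercyclic algebras]{A characterization of the convolution operators with algebrable sets of hypercyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a convolution operator on the entire functions of one or several variables supports a hypercyclic algebra if and only if it is not a scalar multiple of a translation. This settles a conjecture raised by Bayart. The algebra can be taken dense, upper frequently hypercyclic, and either free on continuum many generators or invariant under the operator. For symbols of positive lower type we also obtain frequently hypercyclic algebras.
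\end{abstract}
\maketitle

\section{Introduction}
A basic problem in linear dynamics is to determine how much algebraic structure lies in the set
\[
HC(T)=\{f\in X:\ \{T^nf:\ n\ge0\}\text{ is dense in }X\}
\]
of \emph{hypercyclic vectors} of an operator $T$ on a Fr\'echet space $X$. By the Herrero--Bourdon theorem, as soon as this set is non-empty it contains, up to the origin, a dense $T$-invariant subspace; see \cite{BM}. When $X$ is an algebra one looks for a \emph{hypercyclic algebra}, that is, a non-zero subalgebra contained in $HC(T)\cup\{0\}$.

The most studied case is that of the \emph{convolution operators} on the algebra $H(\C^d)$ of entire functions, which are the operators commuting with all translations. Godefroy and Shapiro \cite{GS} identified them as the operators $\Phi(D)$ with $\Phi$ entire of exponential type, and proved them hypercyclic for non-constant $\Phi$. For $d=1$, Aron, Conejero, Peris and Seoane-Sep\'ulveda \cite{ACPS} observed that translations have no hypercyclic algebra, while Shkarin \cite{Sh} and Bayart and Matheron \cite{BM} found one for $D$. Further examples are due to B\`es, Conejero and Papathanasiou \cite{BCP1,BCP2}.

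Answering a question of Aron, B\`es and Papathanasiou \cite[Theorem~1.1]{BP} proved that the generic sequence in $H(\C)$ freely generates a dense hypercyclic algebra for $\Phi(D)$, provided $|\Phi(0)|<1$ and the level set $\{|\Phi|=1\}$ contains a suitably placed strictly convex arc; see also \cite{BC,FG}. Bayart \cite{Ba} then showed that, still for $|\Phi(0)|<1$, it is enough that $\Phi$ not be a multiple of an exponential function. For $|\Phi(0)|=1$ there are sufficient conditions by Bayart \cite{Ba} and by B\`es, Ernst and Prieto \cite{BEP}. For $|\Phi(0)|>1$ there is an example in \cite{Ba}, and a criterion of Bayart, Costa J\'unior and Papathanasiou \cite{BCoP} that covers the non-exponential symbols tending to zero along a ray. The general case was put forward as a natural conjecture in \cite[Section~1.1]{Ba}; see also \cite[Question~1]{BEP}.

\begin{question}[Bayart]\label{Q:1}
Does $\Phi(D)$ support a hypercyclic algebra whenever $\Phi$ is not a multiple of an exponential function?
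\end{question}

We give a positive answer, and show that the full conclusion of \cite[Theorem~1.1]{BP} holds under this necessary condition alone, in any number of variables.

Recall that $f$ is \emph{upper frequently hypercyclic} (respectively, \emph{frequently hypercyclic}) if $\{n:\ T^nf\in V\}$ has positive upper (respectively, lower) density for each non-empty open set $V$. We apply the same terms to an algebra when all its non-zero elements have the property. We write $\A(Y)$ for the algebra generated by a set $Y$, with no unit adjoined. It is \emph{freely generated} by $Y$ when $Y$ is \emph{algebraically independent}, meaning that no non-zero polynomial without constant term vanishes at a tuple of distinct elements of $Y$. For a family $\mathcal C$ of operators, $\A_{\mathcal C}(Y)$ is the smallest algebra that contains $Y$ and is invariant under each member of $\mathcal C$.

\begin{theorem}\label{T:1}
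Let $\Phi\in H(\C^d)$ be of exponential type, and let $T=\Phi(D)$ act on $X=H(\C^d)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi$ is not of the form $ce^{a\cdot z}$ with $c\in\C$ and $a\in\C^d$.
\item[(b)] $T$ supports a hypercyclic algebra.
\item[(c)] For each $N\in\N$, the $f\in X^N$ that freely generate an upper frequently hypercyclic algebra form a residual subset of $X^N$. The $f\in X^\N$ that freely generate a dense upper frequently hypercyclic algebra form a residual subset of $X^\N$.
\item[(d)] For each countable family $\mathcal C$ of convolution operators there is a dense, algebraically independent set $Y\subset X$ of cardinality $\mathfrak c$ such that $\A_{\mathcal C}(Y)$ is an upper frequently hypercyclic algebra for $T$.
\end{enumerate}
Moreover, in {\rm(c)} and {\rm(d)} we may require that every linearly independent finite tuple in $\A(f)$, respectively in $\A(Y)$, be upper frequently hypercyclic for $T\oplus\dots\oplus T$.
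\end{theorem}

Thus under (a) the set $HC(T)$ is densely strongly $\mathfrak c$-algebrable in the sense of \cite{BG}, and $\mathfrak c$ is the largest possible cardinal. The choice $\mathcal C=\{T\}$ gives a dense $T$-invariant hypercyclic algebra, in analogy with the Herrero--Bourdon theorem. Invariant hypercyclic algebras were recently obtained by Costa and Rocha \cite{CR} for operators built for that purpose. An upper frequently hypercyclic algebra for $D$ was obtained in \cite{BCoP}.

\begin{remark}
The eigenvector criteria of \cite{BCP2,BP,Ba,BEP,BCoP} make each unwanted term in the expansion of $T^n(f^j)$ tend to zero. This requires arbitrarily long progressions $a,2a,\dots,ma$ in $\{|\Phi|<1\}$, and for $\Phi(z)=2+z$ there is none with $m=3$. We also work with sums of exponentials, but we let the unwanted terms grow and then cancel them. To each monomial we attach a dominant term that is linear in an unknown polynomial, and we find all the unknowns at once with a fixed point theorem. Two ingredients have antecedents in \cite{Ba}: a main term linear in the perturbation appears in Theorem~3.1 there, and Lemma~2.2 there provides a direction of strict convexity for $\log|\Phi|$, where we use one of strict concavity.
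\end{remark}

Restriction from $H(\C^d)$ to $C^\infty(\R^d,\C)$ is a continuous injective algebra homomorphism with dense range, and it commutes with partial derivatives. So Theorem~\ref{T:1}(d) gives the following.

\begin{corollary}
Let $P$ be any non-constant polynomial in $d$ variables. On each of $H(\C^d)$ and $C^\infty(\R^d,\C)$, the operator $P(D)$ supports a dense upper frequently hypercyclic algebra that is closed under differentiation and is not countably generated. This applies in particular to $2I+D$.
\end{corollary}

Under a growth condition the same method gives lower densities.

\begin{theorem}\label{T:2}
Let $\Phi\in H(\C^d)$ be of exponential type and not of the form $ce^{a\cdot z}$, and suppose that
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\ \frac1t\,\log\max_{|w|_\infty\le t}|\Phi(w)|>0.
\end{equation}
Then for each countable family $\mathcal C$ of convolution operators there is a dense, algebraically independent sequence $f$ in $H(\C^d)$ such that $\A_{\mathcal C}(f)$ is a frequently hypercyclic algebra for $\Phi(D)$.
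\end{theorem}

\begin{corollary}
The operators $\sin(D)$, $\cos(D)$ and $f\mapsto f(\cdot+1)-cf$ $(c\ne0)$ have densely strongly algebrable sets of frequently hypercyclic vectors in $H(\C)$.
\end{corollary}

We do not know whether \eqref{eq:lower}, which excludes polynomial symbols, can be dropped from Theorem~\ref{T:2}.

Section~\ref{S:2} introduces the polynomial maps that describe the algebras $\A_{\mathcal C}(Y)$, together with some linear estimates. We prove Theorem~\ref{T:1} in Section~\ref{S:3} and Theorem~\ref{T:2} in Section~\ref{S:4}.

\section{Convolution polynomials and invariant algebras}\label{S:2}
Let $X=H(\C^d)$ and $T=\Phi(D)$, with $\Phi$ non-constant and of exponential type. We let $T$ act coordinatewise on $X^r$. For $w,z\in\C^m$ we write $w\cdot z=\sum w_iz_i$, $|w|_\infty=\max|w_i|$ and $e_w(z)=e^{w\cdot z}$. The length of a multi-index $\gamma$ is $|\gamma|$. For $w=(w_1,\dots,w_k)\in(\C^d)^k$ and $F\in H(\C^{dk})$ we put
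\[
\Sigma w=w_1+\dots+w_k,\qquad \Delta F(z)=F(z,\dots,z)\quad(z\in\C^d).
\]

For $G(w)=\sum G_\gamma w^\gamma$ we use $G(D)F=\sum G_\gamma D^\gamma F$ in two situations: when $G$ is of exponential type and $F$ is entire, and when $G$ is holomorphic near $0$ and $F$ is a polynomial. In both, $G(D)\Delta F=\Delta(G\circ\Sigma)(D)F$. In the first we also have $G(D)(e_wF)=e_wG(w+D)F$. We write $\Phi_k=\Phi\circ\Sigma$ on $(\C^d)^k$ and $T_k=\Phi_k(D)$, so that $T\Delta=\Delta T_k$.

For $\rho>0$ let
\[
\|F\|_\rho=\sup_\gamma\rho^{-|\gamma|}|D^\gamma F(0)|,\qquad [G]_\rho=\sum_\gamma|G_\gamma|\rho^{|\gamma|}.
\]
Both may be infinite. The norm of a tuple is the largest norm of its entries. For real $J\ge0$, let $S_JF$ be the part of degree at most $J$ of the Taylor series of $F$ at $0$. The next lemma is immediate from the definitions and Leibniz' rule.

\begin{lemma}\label{L:norms}
Let $F\in H(\C^m)$ and $0<\rho\le\rho'$.
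\begin{enumerate}
\item[(a)] $\|F\|_{\rho'}\le\|F\|_\rho$ and $|F(z)|\le\|F\|_\rho\, e^{m\rho|z|_\infty}$.
\item[(b)] $\|e_wF\|_{\rho+|w|_\infty}\le\|F\|_\rho$ and $\|F_1\otimes\dots\otimes F_k\|_\rho\le\prod_j\|F_j\|_\rho$. If $m=dk$, then $\|\Delta F\|_{k\rho}\le\|F\|_\rho$.
\item[(c)] $\|G(D)F\|_\rho\le[G]_\rho\|F\|_\rho$. Also $[G]_\rho\to|G(0)|$ as $\rho\to0$, and $[G]_\rho<\infty$ for all $\rho$ if $G$ is entire.
\item[(d)] $\|S_JF\|_\rho\le(\rho'/\rho)^J\|F\|_{\rho'}$ and $\|F-S_JF\|_{\rho'}\le(\rho/\rho')^J\|F\|_\rho$.
\end{enumerate}
\end{lemma}

Given $0\ne\alpha\in\N_0^N$ and $k=|\alpha|$, let $i(\alpha,1)\le\dots\le i(\alpha,k)$ be the list in which each $i\in\{1,\dots,N\}$ occurs $\alpha_i$ times. Let $\mathfrak S_\alpha$ be the group of the $\alpha!$ permutations of $\{1,\dots,k\}$ that preserve this list. For $f\in X^N$ put
\[
f^{\otimes\alpha}(z_1,\dots,z_k)=f_{i(\alpha,1)}(z_1)\cdots f_{i(\alpha,k)}(z_k).
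\]

\begin{definition}
A \emph{convolution polynomial} is a map $Q:X^N\to X^r$ given in the form
\begin{equation}\label{eq:Q}
Q(f)=\sum_{\alpha\in A}L_\alpha(f^{\otimes\alpha}),\qquad L_\alpha=\Delta\sigma_\alpha(D),
\end{equation}
where $A\subset\N_0^N\setminus\{0\}$ is finite and each \emph{symbol} $\sigma_\alpha:(\C^d)^{|\alpha|}\to\C^r$ is non-zero, $\mathfrak S_\alpha$-invariant, and entire of exponential type. We denote by $X_Q$ the closure in $X^r$ of the sum of the ranges of the $L_\alpha$.
\end{definition}

The invariance is no restriction: averaging $\sigma_\alpha$ over $\mathfrak S_\alpha$ does not change $Q$, and symbols that become zero are discarded. The basic example is $Q(f)=(f^\alpha)_{\alpha\in A}$. Its symbols are the constant unit vectors of $\C^A$, and $X_Q=X^A$. This example alone suffices for Theorem~\ref{T:1}(c).

Fix a countable family $\mathcal C$ of convolution operators. Consider the maps $X^N\to X$ obtained from the coordinate projections by finitely many products and applications of members of $\mathcal C$, and let $\mathcal Q_N$ be the countable set of all finite tuples of such maps. These are convolution polynomials, because $G(D)\Delta=\Delta(G\circ\Sigma)(D)$ and
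\[
\Delta\sigma(D)F\cdot\Delta\sigma'(D)F'=\Delta(\sigma\otimes\sigma')(D)(F\otimes F').
\]
We fix a representation \eqref{eq:Q} of each, using the one above for tuples of distinct monomials. Every element of $\A_{\mathcal C}(f)$, where $f\in X^N$, has the form $c\cdot Q(f)$ with $Q\in\mathcal Q_N$ and $c\in\C^r$.

\begin{definition}
We call $f\in X^N$ \emph{admissible} (respectively, \emph{strongly admissible}) if $\{n:\ T^nQ(f)\in V\}$ has positive upper (respectively, lower) density for each $Q\in\mathcal Q_N$ and each open $V\subset X^r$ that meets $X_Q$.
\end{definition}

\begin{proposition}\label{P:adm}
Let $f\in X^N$ be admissible.
\begin{enumerate}
\item[(i)] Each non-zero element of $\A_{\mathcal C}(f)$ is upper frequently hypercyclic.
\item[(ii)] If $P_1,\dots,P_m$ are linearly independent polynomials without constant term, then $(P_1(f),\dots,P_m(f))$ is upper frequently hypercyclic for $T\oplus\dots\oplus T$. In particular, $f$ is algebraically independent.
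\end{enumerate}
If $f$ is strongly admissible, the word ``upper'' may be omitted.
\end{proposition}
\begin{proof}
(i) If $c\cdot Q(f)\ne0$, then $c\cdot\sigma_\alpha\not\equiv0$ for some $\alpha$. Since $L_\alpha e_w=\sigma_\alpha(w)e_{\Sigma w}$, the space $c\cdot X_Q$ contains $e_\mu$ for all $\mu$ in a non-empty open set, so it is dense in $X$. Hence the preimage of any non-empty open set under $h\mapsto c\cdot h$ meets $X_Q$. As this map commutes with $T$, (i) follows.

(ii) The tuple is the image of $(f^\alpha)_{\alpha\in A}$, for some $A$, under a scalar matrix of rank $m$. This matrix maps $X^A$ onto $X^m$, and we argue as in (i).
\end{proof}

By a \emph{target} for $Q$ we mean a vector $v=\sum_{\alpha\in A}L_\alpha V_\alpha$, where each $V_\alpha$ is a finite linear combination of exponentials $e_w$ for which $\Phi_{|\alpha|}(w)$ is a root of unity. The following argument goes back to \cite{GS}.

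\begin{lemma}\label{L:targets}
The targets are periodic points of $T$, and they are dense in $X_Q$.
\end{lemma}
\begin{proof}
Periodicity is clear. For density, by the Hahn--Banach theorem it suffices to show that an entire function on $\C^{dk}$ is zero if it vanishes wherever $\Phi_k$ is a root of unity. On a complex line where it is non-constant, $\Phi_k$ takes uncountably many unimodular values and has countably many critical points. So there is a point at which $|\Phi_k|=1$ and $d\Phi_k\ne0$. Use $\Phi_k$ as a local coordinate there and apply the identity theorem.
\end{proof}

Now let $\sigma:(\C^d)^k\to\C^r$ be non-zero and of exponential type, and let $L=\Delta\sigma(D)$. Put
\[
E(\mu)=\operatorname{span}\{\sigma(w):\ \Sigma w=\mu\},\qquad \nu=\max_{\mu\in\C^d}\dim E(\mu).
\]
We call $\nu$ the \emph{rank} of $\sigma$, and we call $\mu$ \emph{regular} if $\dim E(\mu)=\nu$. A \emph{frame} at $\mu$ is a family $w^1,\dots,w^\nu$ such that $\Sigma w^l=\mu$ for all $l$ and the vectors $\sigma(w^l)$ are linearly independent.

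Given a frame, let $M(\zeta)$ be the $r\times\nu$ matrix with columns $\sigma(w^l+(\zeta,0,\dots,0))$, $\zeta\in\C^d$. Some $\nu\times\nu$ minor of $M$ is non-zero at $0$. Wherever this entire function is non-zero, the columns of $M(\zeta)$ are a basis of $E(\mu+\zeta)$. In particular, \emph{almost every point is regular}. For a tuple $y=(y_1,\dots,y_\nu)$ of polynomials on $\C^d$ we set
\begin{equation}\label{eq:M}
\mathcal My=\sum_{l=1}^\nu L\big(e_{w^l}\,(y_l\otimes1\otimes\dots\otimes1)\big)=e_\mu M(D)y.
\end{equation}
The next lemma writes $LF$ in this form with arbitrarily good exponential accuracy, at an arbitrarily small exponential cost.

\begin{lemma}\label{L:inverse}
Fix a frame for $\sigma$, and let $\rho>0$ be small enough. Given $R_0,\eps,C>0$, there exist $R>0$ and, for all large $n$, continuous linear maps $\Lambda_n$ from $H(\C^{dk})$ into the $\nu$-tuples of polynomials of degree at most $n$ such that
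\[
\|\Lambda_nF\|_\rho\le e^{\eps n}\|F\|_{R_0},\qquad \|LF-\mathcal M\Lambda_nF\|_R\le e^{-Cn}\|F\|_{R_0}.
\]
\end{lemma}
\begin{proof}
Near $0$ the matrix $M$ has a holomorphic left inverse $M^-$, and $M(\zeta)M^-(\zeta)$ is the identity on $E(\mu+\zeta)$. Thus $\sigma(w^1+w)=(MM^-)(\Sigma w)\,\sigma(w^1+w)$ for $w$ near $0$. For each polynomial $P$ on $\C^{dk}$ this gives
\[
L(e_{w^1}P)=e_\mu\Delta\sigma(w^1+D)P=\mathcal M\Lambda P,\quad\text{where }\Lambda P:=M^-(D)\Delta\sigma(w^1+D)P.
\]
The map $\Lambda$ does not increase degrees. Let $\rho$ be so small that $[\,\cdot\,]_\rho$ is finite on the entries of $M^-$. By Lemma~\ref{L:norms}, $\|\Lambda P\|_\rho\le C_1\|P\|_{\rho/k}$ with $C_1$ independent of $P$.

Put $R_1=R_0+|w^1|_\infty+\rho$ and $\widetilde F=e_{-w^1}F$, so that $\|\widetilde F\|_{R_1}\le\|F\|_{R_0}$. Choose first $\theta\in(0,1]$ with $(kR_1/\rho)^\theta<e^\eps$, and then $R_2>R_1$ with $(R_1/R_2)^\theta<e^{-C}$. Let $\Lambda_nF=\Lambda S_{\theta n}\widetilde F$ and $R=k(R_2+|w^1|_\infty)$. Lemma~\ref{L:norms} gives
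\begin{align*}
\|\Lambda_nF\|_\rho&\le C_1(kR_1/\rho)^{\theta n}\|F\|_{R_0},\\
\|LF-\mathcal M\Lambda_nF\|_R&=\big\|L\big(e_{w^1}(\widetilde F-S_{\theta n}\widetilde F)\big)\big\|_R\le C_2(R_1/R_2)^{\theta n}\|F\|_{R_0},
\end{align*}
with $C_2$ independent of $n$ and $F$. Both estimates follow for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{T:1}}\label{S:3}
Up to and including Proposition~\ref{P:main} we assume that $\Phi$ satisfies condition (a) of Theorem~\ref{T:1}. Let
\[
\psi=\log|\Phi|,\qquad \ell(t)=\max_{|w|_\infty\le t}\psi(w)\quad(t>0).
\]
The function $\psi$ is continuous with values in $[-\infty,\infty)$. The function $\ell$ is strictly increasing and unbounded, and it is convex in $\log t$ by the three circles theorem. So $\ell$ has a positive derivative outside a countable set. We fix $\tau>0$ such that $\ell(\tau)>0$ and $\ell$ is differentiable at $k\tau$ for every $k\in\N$, and we put
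\[
\kappa_k=\tau\ell'(k\tau)>0.
\]
We first show that, among functions of finite $\|\cdot\|_\tau$-norm, $T_k^n$ is mainly sensitive to the Taylor coefficients of order close to $n\kappa_k$ in each of the $k$ blocks of variables.

\begin{lemma}\label{L:window}
Let $I$ be an interval with $\kappa_k$ in its interior. There are $C,\eta>0$ with the following property. If $n\in\N$ and $F\in H(\C^{dk})$ satisfy $D^\gamma F(0)=0$ for each $\gamma=(\gamma^1,\dots,\gamma^k)\in(\N_0^d)^k$ with $|\gamma^1|,\dots,|\gamma^k|\in nI$, then
\[
\|T_k^nF\|_{e\tau}\le Ce^{n(\ell(k\tau)-\eta)}\|F\|_\tau.
\]
\end{lemma}
\begin{proof}
We may assume $\|F\|_\tau=1$. Take $\delta>0$ with $[\kappa_k-\delta,\kappa_k+\delta]\subset I$. For $0<h\le1$ let $\omega_{j,\pm}(\gamma)=\tau^{|\gamma|}e^{\pm h|\gamma^j|}$. If $D^\gamma F(0)\ne0$, then $\pm(|\gamma^j|-n\kappa_k)>n\delta$ for some $j$ and some sign. Hence for every $\gamma$
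\[
|D^\gamma F(0)|\le\sum_{j,\pm}e^{-nh(\delta\pm\kappa_k)}\omega_{j,\pm}(\gamma).
\]
Write $\Phi_k^n=\sum c_\gamma w^\gamma$ and $t_\pm=(1+h^2)(k-1+e^{\pm h})\tau$. Apply Cauchy's estimates with radius $(1+h^2)\tau e^{\pm h}$ in the $j$th block and $(1+h^2)\tau$ in the others. They give
\[
|c_\gamma|\,\omega_{j,\pm}(\gamma)\le(1+h^2)^{-|\gamma|}e^{n\ell(t_\pm)}.
\]
Since $D^\beta T_k^nF(0)=\sum_\gamma c_\gamma D^{\beta+\gamma}F(0)$ and $\omega_{j,\pm}(\beta+\gamma)\le(e\tau)^{|\beta|}\omega_{j,\pm}(\gamma)$, we get
\[
\|T_k^nF\|_{e\tau}\le C_h\sum_\pm e^{n(\ell(t_\pm)\mp h\kappa_k-h\delta)},
\]
with $C_h$ independent of $n$ and $F$. Finally $\ell(t_\pm)=\ell(k\tau)\pm h\kappa_k+o(h)$ as $h\to0$. So we may fix a small $h$ and take $\eta=h\delta/2$.
\end{proof}

Let $\Omega=\{\Phi\ne0\}$, a connected open set of full measure, and consider the holomorphic map
\[
\Gamma=(\partial_1\Phi/\Phi,\dots,\partial_d\Phi/\Phi):\Omega\to\C^d.
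\]
The real gradient of $\psi$ is $\overline\Gamma$, and condition (a) says that $\Gamma$ is non-constant. For $\alpha\in\N_0^N$ and $b\in(\C^d)^N$ we write $\alpha\cdot b=\sum\alpha_ib_i\in\C^d$.

\begin{lemma}\label{L:generic}
Let $\alpha,\beta\in\N_0^N$ be distinct and non-zero. For almost every $b\in(\C^d)^N$ the points $\alpha\cdot b$ and $\beta\cdot b$ lie in $\Omega$ and $\Gamma(\alpha\cdot b)\ne\Gamma(\beta\cdot b)$.
\end{lemma}
\begin{proof}
The set where $\Phi(\alpha\cdot b)\Phi(\beta\cdot b)\ne0$ is open, connected and of full measure. If the lemma fails, then $\Gamma(\alpha\cdot b)=\Gamma(\beta\cdot b)$ on all of it. We show that $\Gamma$ is then constant, a contradiction.

This is clear if $\alpha$ and $\beta$ are linearly independent, since $b\mapsto(\alpha\cdot b,\beta\cdot b)$ is then onto. Otherwise we may assume $\beta=\theta\alpha$ with $0<\theta<1$, so $\Gamma(\theta w)=\Gamma(w)$ whenever both sides are defined. For fixed $w\in\Omega$, the logarithmic derivative of $\zeta\mapsto\Phi(\zeta w)$ is then invariant under $\zeta\mapsto\theta\zeta$. Its residue $m$ at $0$ satisfies $m=m/\theta$, so $m=0$ and $0\in\Omega$. Hence $\Gamma(w)=\lim_j\Gamma(\theta^jw)=\Gamma(0)$ for all $w$ near $0$, and $\Gamma$ is constant.
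\end{proof}

Let $Q$ be as in \eqref{eq:Q}, and let $\nu_\alpha$ be the rank of $\sigma_\alpha$. Our exponentials will be indexed by the finite alphabet
\[
\mathcal S=\{(\alpha,l,j):\ \alpha\in A,\ 1\le l\le\nu_\alpha,\ 1\le j\le|\alpha|\}.
\]
The letter $s=(\alpha,l,j)$ will contribute to the generator with index $\iota(s):=i(\alpha,j)$. For $\alpha\in A$ and $k=|\alpha|$, an \emph{$\alpha$-word} is a tuple $\bs=(s_1,\dots,s_k)\in\mathcal S^k$ with $\iota(s_j)=i(\alpha,j)$ for all $j$. It is \emph{principal} if it is a rearrangement of $((\alpha,l,1),\dots,(\alpha,l,k))$ for some $l$. For each $l$ there are $\alpha!$ principal words, one for each element of $\mathfrak S_\alpha$.

\begin{lemma}\label{L:exponents}
Given $\eta>0$, there exist $\lambda_s\in\C^d$ and $x_s>0$ with $|\lambda_s|_\infty<\tau$ $(s\in\mathcal S)$, and there exist $\mu_\alpha\in\Omega$ and $m_\alpha>\ell(|\alpha|\tau)-\eta$ $(\alpha\in A)$, such that for each $\alpha\in A$:
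\begin{enumerate}
\item[(i)] The \emph{value} $\psi\big(\sum_j\lambda_{s_j}\big)-\sum_jx_{s_j}$ of an $\alpha$-word $\bs$ equals $m_\alpha$ if $\bs$ is principal, and is smaller than $m_\alpha$ otherwise.
\item[(ii)] The points $w^{\alpha,l}=(\lambda_{\alpha,l,j})_{j=1}^{|\alpha|}$, $1\le l\le\nu_\alpha$, form a frame for $\sigma_\alpha$ at $\mu_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
\underline{Step 1}: \emph{separating the multi-indices.} For $0<\tau'<\tau$ and $\eps>0$ define
\[
\varphi(t)=\eps\sum_{i=1}^d\frac1{\tau'^2-|t_i|^2}\qquad\text{on }U=\{t\in\C^d:\ |t|_\infty<\tau'\}.
\]
This function is positive, has positive definite real Hessian, and tends to $\infty$ at $\partial U$. So $\nabla\varphi$ is a diffeomorphism of $U$ onto $\C^d$. For $a\in(\C^d)^N$ the function
\[
h_\alpha(t)=\psi(\alpha\cdot a+|\alpha|t)-|\alpha|\varphi(t)
\]
attains a finite maximum $m_\alpha$ on $U$. Fix $\tau'$ close to $\tau$, and then $\eps$ small, so that for all $a$ in some neighborhood of $0$ we have $m_\alpha>\ell(|\alpha|\tau)-\eta$ for all $\alpha\in A$ and $|a_i|_\infty<\tau-\tau'$ for all $i$.

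By Lemma~\ref{L:generic}, and since $\Gamma$ is non-constant, there is a null set $Z\subset(\C^d)^N$ such that each $b\notin Z$ has the following properties. For every $\alpha\in A$ the point $\alpha\cdot b$ lies in $\Omega$, is regular for $\sigma_\alpha$, and satisfies $\Gamma'(\alpha\cdot b)\ne0$. Also, the vectors $\Gamma(\alpha\cdot b)$, $\alpha\in A$, are pairwise distinct.

Suppose $t$ maximizes $h_\alpha$, and let $b=(a_1+t,\dots,a_N+t)$. Then $\alpha\cdot b\in\Omega$ and
\begin{equation}\label{eq:crit}
\nabla\varphi(t)=\overline{\Gamma(\alpha\cdot b)}.
\end{equation}
Hence $a=\Xi_\alpha(b)$, where
\[
\Xi_\alpha(b):=\Big(b_i-(\nabla\varphi)^{-1}\big(\overline{\Gamma(\alpha\cdot b)}\big)\Big)_{i=1}^N.
\]
The map $\Xi_\alpha$ does not depend on $a$. It is smooth from an open subset of $(\C^d)^N$ to $(\C^d)^N$, so it sends null sets to null sets. We may therefore fix $a$ in the above neighborhood and outside the images of $Z$ under all the $\Xi_\alpha$.

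Now every maximizer of every $h_\alpha$ gives a point $b\notin Z$. By \eqref{eq:crit}, no point maximizes both $h_\alpha$ and $h_\beta$ when $\alpha\ne\beta$. Choose a maximizer $t_\alpha$ of each $h_\alpha$ and put $\mu_\alpha=\alpha\cdot a+|\alpha|t_\alpha$. Then $\mu_\alpha\in\Omega$ is regular for $\sigma_\alpha$, and $\Gamma'(\mu_\alpha)\ne0$. If $k=|\alpha|$ and $\beta_1,\dots,\beta_k\in A$ are not all equal to $\alpha$, then
\begin{equation}\label{eq:sep}
\psi\Big(\alpha\cdot a+\sum_jt_{\beta_j}\Big)-\sum_j\varphi(t_{\beta_j})<m_\alpha.
\end{equation}
Indeed, if all $\beta_j$ equal some $\beta\ne\alpha$, the left side is $h_\alpha(t_\beta)<m_\alpha$. Otherwise the $t_{\beta_j}$ are not all equal, and by the strict convexity of $\varphi$ the left side is either $-\infty$ or smaller than $h_\alpha(\frac1k\sum_jt_{\beta_j})$.

\underline{Step 2}: \emph{splitting along a concave direction.} The matrix $\Gamma'(\mu_\alpha)$ is symmetric and non-zero, so $\xi_\alpha\cdot\Gamma'(\mu_\alpha)\xi_\alpha=-1$ for some $\xi_\alpha\in\C^d$. The function $\chi_\alpha(\theta)=\psi(\mu_\alpha+\theta\xi_\alpha)$ of a real variable has $\chi_\alpha''(0)=-1$. Thus
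\begin{equation}\label{eq:concave}
\chi_\alpha(\theta)-\theta\chi_\alpha'(0)<\psi(\mu_\alpha)\quad\text{for small }\theta\ne0.
\end{equation}
Choose real numbers $\theta_{\alpha,l,j}$ $(j\ge2)$ that are linearly independent over $\mathbb Q$, and let $\theta_{\alpha,l,1}=-\sum_{j\ge2}\theta_{\alpha,l,j}$. For $s=(\alpha,l,j)$ define
\[
\lambda_s=a_{\iota(s)}+t_\alpha+\theta_s\xi_\alpha,\qquad x_s=\varphi(t_\alpha)+\theta_s\chi_\alpha'(0).
\]
Then $\Sigma w^{\alpha,l}=\mu_\alpha$, and each principal $\alpha$-word has value $h_\alpha(t_\alpha)=m_\alpha$. If all the $\theta_s$ are small enough, then $x_s>0$ and $|\lambda_s|_\infty<\tau$, and by \eqref{eq:sep} each $\alpha$-word containing a letter $(\beta,l,j)$ with $\beta\ne\alpha$ has value below $m_\alpha$.

Consider any other $\alpha$-word, and let $n_{l,j}$ be the number of occurrences of $(\alpha,l,j)$ in it. Its value is
\[
\chi_\alpha(\theta)-\theta\chi_\alpha'(0)-|\alpha|\varphi(t_\alpha),\qquad\text{where }\theta=\sum_l\sum_{j\ge2}(n_{l,j}-n_{l,1})\theta_{\alpha,l,j}.
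\]
For small $\theta_s$, by \eqref{eq:concave} this is below $m_\alpha$ unless $\theta=0$. If $\theta=0$, then $n_{l,j}$ does not depend on $j$. As the word has length $|\alpha|$, it is then principal. This proves (i).

\underline{Step 3}: \emph{choosing the frames.} Moving $w^{\alpha,l}$ slightly within the affine space $\{\Sigma w=\mu_\alpha\}$ preserves the values of the principal words and all the strict inequalities above. By the identity theorem, the values of $\sigma_\alpha$ on any non-empty relatively open subset of this affine space span a space of dimension $\nu_\alpha$. So we can move $w^{\alpha,1},\dots,w^{\alpha,\nu_\alpha}$ one after the other to obtain (ii).
\end{proof}

We now reduce the approximation of a target to a fixed point problem. For a compact interval $I\subset(0,\infty)$, let $\Pi_nf$ be the part of the Taylor series of $f$ at $0$ whose degrees lie in $nI$. The proposition prescribes only $\Pi_nf$, which will allow us to use it for many $n$ at once in Section~\ref{S:4}.

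\begin{proposition}\label{P:main}
Let $Q$ be as in \eqref{eq:Q}, let $v$ be a target for $Q$, and let $I\subset(0,\infty)$ be a compact interval whose interior contains $\kappa_{|\alpha|}$ for all $\alpha\in A$. There are $R,\delta>0$ with the following property.

For each $c\ge1$ and all large $n$ (depending on $c$) there exist a non-empty compact convex subset $B_n$ of a finite dimensional space $W_n$, and continuous maps
\[
g_n:B_n\to\{g\in X^N:\ \|g\|_\tau\le1\},\qquad\Theta_n:B_n\times X^N\to W_n,
\]
such that whenever $y\in B_n$ and $f\in X^N$ satisfy
\begin{equation}\label{eq:match}
\|f\|_\tau\le c\quad\text{and}\quad\Pi_nf=\Pi_ng_n(y),
\end{equation}
we have:
\begin{enumerate}
\item[(i)] $\Theta_n(y,f)\in B_n$.
\item[(ii)] If $\Theta_n(y,f)=y$, then $\|T^jQ(f)-v\|_R\le e^{-n/2}$ for more than $\delta n$ integers $j\in[n,2n]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $v=\sum L_\alpha V_\alpha$. Whenever $\alpha$ is fixed, $k$ stands for $|\alpha|$.

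\emph{Choice of constants.} Take $0<\eta<\ell(\tau)$ so that Lemma~\ref{L:window} holds with this $\eta$ for each $k=|\alpha|$, $\alpha\in A$. Apply Lemma~\ref{L:exponents} with this $\eta$, and put $\lambda_\bs=(\lambda_{s_1},\dots,\lambda_{s_k})$ for each word $\bs$. Choose $0<\eps<\min_sx_s$ so that, for each $\alpha$, the number $m_\alpha-(k+2)\eps$ exceeds both the positive number $\ell(k\tau)-\eta$ and the value of every non-principal $\alpha$-word.

By Lemma~\ref{L:norms}(c) we may take $\rho>0$ so small that $|\lambda_s|_\infty+\rho\le\tau$ for all $s$, that Lemma~\ref{L:inverse} applies to each frame $(w^{\alpha,l})_l$, and that
\begin{align}
\log\,[1/\Phi(\mu_\alpha+\cdot)]_\rho&\le\eps-\psi(\mu_\alpha),\label{eq:rho1}\\
\log\,[\Phi_k(\lambda_\bs+\cdot)]_\rho-\sum_jx_{s_j}&\le m_\alpha-(k+2)\eps\label{eq:rho2}
\end{align}
for each $\alpha$ and each non-principal $\alpha$-word $\bs$.

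Fix $R_0\ge e\tau$ with all $\|V_\alpha\|_{R_0}$ finite. Let $\mathcal M_\alpha$ be the map \eqref{eq:M} for the frame $(w^{\alpha,l})_l$. Let $\Lambda_{\alpha,n}$ be given by Lemma~\ref{L:inverse} for $R_0$, $\eps$ and $C=m_\alpha+2$, and let $R$ be the largest of the corresponding radii. None of these choices depends on $c$.

\emph{Definition of $B_n$ and $g_n$.} Let $W_n$ be the space of families $y=(y_\alpha)_{\alpha\in A}$, where $y_\alpha=(y_{\alpha,l})_l$ is a $\nu_\alpha$-tuple of polynomials on $\C^d$ of degree at most $n$. Let
\[
B_n=\{y\in W_n:\ \|y_\alpha\|_\rho\le e^{nm_\alpha}\text{ for all }\alpha\in A\}.
\]
For $y\in B_n$ define polynomials $p_s$ by
\begin{align*}
p_{\alpha,l,j}&=e^{-nx_{\alpha,l,j}}\qquad(j\ge2),\\
p_{\alpha,l,1}&=\frac1{\alpha!}\exp\Big(n\sum_{j\ge2}x_{\alpha,l,j}\Big)\,\Phi(\mu_\alpha+D)^{-n}y_{\alpha,l}.
\end{align*}
Since $m_\alpha=\psi(\mu_\alpha)-\sum_jx_{\alpha,l,j}$, inequality \eqref{eq:rho1} gives
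\begin{equation}\label{eq:ps}
\|p_s\|_\rho\le e^{n(\eps-x_s)}\qquad(s\in\mathcal S).
\end{equation}
Let $g=g_n(y)\in X^N$ have $i$th coordinate $\sum_{\iota(s)=i}e_{\lambda_s}p_s$. It depends affinely on $y$, and $\|g\|_\tau\le\sum_se^{n(\eps-x_s)}\le1$ for large $n$.

\emph{Expansion of $g^{\otimes\alpha}$.} Put $p_\bs=p_{s_1}\otimes\dots\otimes p_{s_k}$. Then $g^{\otimes\alpha}$ is the sum of the terms $e_{\lambda_\bs}p_\bs$ over all $\alpha$-words, and
\[
T_k^n(e_{\lambda_\bs}p_\bs)=e_{\lambda_\bs}\Phi_k(\lambda_\bs+D)^np_\bs.
\]
For $\bs=((\alpha,l,j))_{j=1}^k$ the right side is $\frac1{\alpha!}e_{w^{\alpha,l}}(y_{\alpha,l}\otimes1\otimes\dots\otimes1)$. Let $G_\alpha(y)$ be the sum of the terms $e_{\lambda_\bs}p_\bs$ over the principal $\alpha$-words. Since $\sigma_\alpha$ and $\Phi_k$ are $\mathfrak S_\alpha$-invariant, the $\alpha!$ terms with the same $l$ have the same image under $L_\alpha T_k^n$. Therefore
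\begin{equation}\label{eq:principal}
L_\alpha T_k^nG_\alpha(y)=\mathcal M_\alpha y_\alpha.
\end{equation}
For a non-principal $\alpha$-word, \eqref{eq:rho2}, \eqref{eq:ps} and Lemma~\ref{L:norms} give
\begin{equation}\label{eq:rest}
\|T_k^n(e_{\lambda_\bs}p_\bs)\|_\tau\le[\Phi_k(\lambda_\bs+\cdot)]_\rho^n\prod_j\|p_{s_j}\|_\rho\le e^{n(m_\alpha-2\eps)}.
\end{equation}

\emph{Definition of $\Theta_n$.} For $y\in B_n$ and $f\in X^N$ let
\[
F_\alpha=V_\alpha-T_k^n\big(f^{\otimes\alpha}-G_\alpha(y)\big),\qquad\Theta_n(y,f)=(\Lambda_{\alpha,n}F_\alpha)_{\alpha\in A}.
\]
The map $\Theta_n$ is continuous. By \eqref{eq:principal} and the identity $TL_\alpha=L_\alpha T_k$,
\begin{equation}\label{eq:error}
v-T^nQ(f)=\sum_{\alpha\in A}(L_\alpha F_\alpha-\mathcal M_\alpha y_\alpha).
\end{equation}
Now assume \eqref{eq:match}, and write
\[
F_\alpha=V_\alpha-T_k^n(f^{\otimes\alpha}-g^{\otimes\alpha})-T_k^n\big(g^{\otimes\alpha}-G_\alpha(y)\big).
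\]
The function $f^{\otimes\alpha}-g^{\otimes\alpha}$ satisfies the hypothesis of Lemma~\ref{L:window}, and its $\|\cdot\|_\tau$-norm is at most $2c^k$. The last term is a sum of a fixed number of terms \eqref{eq:rest}. By the choice of $\eps$, each of the three terms has $\|\cdot\|_{R_0}$-norm $O(e^{n(m_\alpha-2\eps)})$, uniformly in $y$ and $f$. So for $n$ large, depending on $c$,
\[
\|F_\alpha\|_{R_0}\le e^{n(m_\alpha-\eps)}\qquad(\alpha\in A).
\]
The first estimate of Lemma~\ref{L:inverse} now gives (i).

Suppose moreover that $\Theta_n(y,f)=y$. The second estimate of Lemma~\ref{L:inverse} and \eqref{eq:error} give
\[
\|T^nQ(f)-v\|_R\le(\#A)\,e^{-2n}\le e^{-n}
\]
for large $n$. Let $q$ be a period of $v$, and fix $\theta\in(0,1]$ with $\max\{1,[\Phi]_R\}^\theta\le e^{1/2}$. For each multiple $j$ of $q$ in $[0,\theta n]$ we get
\[
\|T^{n+j}Q(f)-v\|_R\le[\Phi]_R^{\,j}\,e^{-n}\le e^{-n/2}.
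\]
So (ii) holds with $\delta=\theta/q$, which does not depend on $c$.
\end{proof}

The category argument below is of the kind used in \cite{BM,BP} for algebras and in \cite{BoG,BCoP} for upper frequent hypercyclicity. We also use Mycielski's theorem \cite{My}: \emph{if $Z$ is a separable complete metric space without isolated points and $H_N$ is residual in $Z^N$ for each $N\in\N$, then there is a dense countable union $Y\subset Z$ of Cantor sets such that, for each $N$, every $N$-tuple of distinct points of $Y$ lies in $H_N$.}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Each of (c) and (d) implies (b). The implication (b)$\Rightarrow$(a) is the observation of \cite{ACPS}. If $\Phi=ce_a$, then $T^n(f^2)=c^nf(\cdot+na)^2$ is a square for all $n$. By Rouch\'e's theorem on the first coordinate axis, the function $z_1$ is not a limit of squares. So no square is hypercyclic, and (b) fails.

Assume (a), and fix a countable family $\mathcal C$. We claim that the set $H_N$ of admissible tuples is residual in $X^N$ for each $N$.

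Let $Q\in\mathcal Q_N$, and let $V\subset X^r$ be an open set meeting $X_Q$. By Lemma~\ref{L:targets} it contains a target $v$. Take $I$, $R$ and $\delta$ as in Proposition~\ref{P:main}, and for $m\in\N$ consider the open set
\[
O_m=\bigcup_{n\ge m}\big\{f\in X^N:\ \#\{j\le2n:\ T^jQ(f)\in V\}>\delta n\big\}.
\]
To see that it is dense, let $u$ be an $N$-tuple of polynomials and let $c=\max\{1,\|u\|_\tau\}$. For large $n$ we have $\deg u<n\min I$, so
\[
f_n(y):=u+\Pi_ng_n(y)
\]
satisfies \eqref{eq:match} for every $y\in B_n$. Thus $y\mapsto\Theta_n(y,f_n(y))$ is a continuous self-map of $B_n$, and by Brouwer's theorem it has a fixed point $y_n$. By Proposition~\ref{P:main}(ii) and Lemma~\ref{L:norms}(a), $f_n(y_n)\in O_m$ for large $n$. Also $\|f_n(y_n)-u\|_{2\tau}\le2^{-n\min I}$, so $f_n(y_n)\to u$. Hence $O_m$ is dense.

For $f$ in the residual set $\bigcap_mO_m$, the set $\{j:\ T^jQ(f)\in V\}$ has upper density at least $\delta/2$. Intersecting over $Q\in\mathcal Q_N$ and over the sets $V$ in a countable base that meet $X_Q$ proves the claim.

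It follows that the sequences $f\in X^\N$ with $(f_1,\dots,f_N)\in H_N$ for all $N$ form a residual set. So do the sequences that are dense in $X$, since having a term in a given non-empty open set is an open and dense condition. Proposition~\ref{P:adm} now gives (c).

For (d), let $Y$ be given by Mycielski's theorem for the sets $H_N$. Each element of $\A_{\mathcal C}(Y)$ lies in $\A_{\mathcal C}(f)$ for some finite tuple $f$ of distinct points of $Y$, so Proposition~\ref{P:adm} applies again. Part (ii) of that proposition also gives the last assertion of the theorem.
\end{proof}

\section{Proof of Theorem~\ref{T:2}}\label{S:4}
We keep the notation of Section~\ref{S:3}. The hypothesis \eqref{eq:lower} is used only to find one interval $I$ that serves for all degrees.

\begin{lemma}\label{L:kappa}
If \eqref{eq:lower} holds, then $0<\inf_k\kappa_k\le\sup_k\kappa_k<\infty$.
\end{lemma}
\begin{proof}
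There are $0<c_1<c_2$ with $c_1t\le\ell(t)\le c_2t$ for large $t$. Let $\theta=c_1/(2c_2)$. Since $\ell$ is convex in $\log t$, at each large point of differentiability we have
\[
\frac{c_1t}{2\log(1/\theta)}\le\frac{\ell(t)-\ell(\theta t)}{\log(1/\theta)}\le t\ell'(t)\le\ell(et)-\ell(t)\le ec_2t.
\]
Take $t=k\tau$, and recall that each $\kappa_k$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
By Proposition~\ref{P:adm} it suffices to find a dense sequence all of whose initial segments are strongly admissible.

Fix a compact interval $I\subset(0,\infty)$ with every $\kappa_k$ in its interior, and an integer $b>\max I/\min I$. The intervals $b^jI$ $(j\in\N)$ are pairwise disjoint. Let $(u_i)_{i\ge1}$ be a dense sequence of polynomials in $X$.

For each $N$ and each $Q\in\mathcal Q_N$ choose a countable set of targets that is dense in $X_Q$. Enumerate all the resulting triples $(N,Q,v)$ as $(N_p,Q_p,v_p)$, $p\in\N$. Apply Proposition~\ref{P:main} to $Q_p$, $v_p$ and $I$, with
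\[
c=c_p:=\max\{1,\|u_1\|_\tau,\dots,\|u_{N_p}\|_\tau\},
\]
and let $R_p$ and $\delta_p$ be the resulting constants. Put
\[
\mathcal N_p=\{b^{2^p(2j+1)}:\ j\ge j_p\}.
\]
Here $j_p$ is so large that the proposition applies to each $n\in\mathcal N_p$, and that for these $n$
\begin{equation}\label{eq:late}
n\min I>\max\{N_p,\deg u_1,\dots,\deg u_{N_p}\}.
\end{equation}
The sets $\mathcal N_p$ are pairwise disjoint geometric progressions. Thus each $n\in\mathcal N:=\bigcup_p\mathcal N_p$ comes with one set $B_n$ and one pair of maps $g_n=(g_{n,i})_{i\le N_p}$ and $\Theta_n$.

The product $B=\prod_{n\in\mathcal N}B_n$ is a non-empty compact convex subset of the Fr\'echet space $\prod_{n\in\mathcal N}W_n$. For $y=(y_n)\in B$ and $i\in\N$ let
\[
f_i(y)=u_i+\sum_{p:\,N_p\ge i}\ \sum_{n\in\mathcal N_p}\Pi_ng_{n,i}(y_n).
\]
Since $\|\Pi_ng_{n,i}(y_n)\|_{2\tau}\le2^{-n\min I}$, the series converges in $X$ uniformly on $B$, so $f_i:B\to X$ is continuous. By \eqref{eq:late} and the choice of $b$, no two summands contain terms of the same degree, and all summands other than $u_i$ vanish at $0$ to order greater than $i$. Hence
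\begin{equation}\label{eq:fi}
\|f_i(y)\|_\tau\le\max\{1,\|u_i\|_\tau\},\qquad\|f_i(y)-u_i\|_{2\tau}\le2^{-i}.
\end{equation}
For the same reason, if $n\in\mathcal N_p$ then $y_n$ and $f^{(p)}(y):=(f_1(y),\dots,f_{N_p}(y))$ satisfy \eqref{eq:match} with $c=c_p$. So
\[
y\mapsto\big(\Theta_n(y_n,f^{(p)}(y))\big)_{p\in\N,\ n\in\mathcal N_p}
\]
is a continuous self-map of $B$. By the Schauder--Tychonoff theorem it has a fixed point $y$. The sequence $f=(f_i(y))_{i\ge1}$ is dense in $X$ by \eqref{eq:fi}.

Finally, let $Q\in\mathcal Q_N$ and let $V$ be an open set meeting $X_Q$. Choose $p$ with $(N_p,Q_p)=(N,Q)$ and $v_p\in V$. By Proposition~\ref{P:main}(ii), for all large $n\in\mathcal N_p$ the set
\[
\{j:\ T^jQ(f_1,\dots,f_N)\in V\}
\]
has more than $\delta_pn$ elements in $[n,2n]$. Since $\mathcal N_p$ is a geometric progression, this set has positive lower density. So $(f_1,\dots,f_N)$ is strongly admissible.
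\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPS} R. M. Aron, J. A. Conejero, A. Peris and J. B. Seoane-Sep\'ulveda, \emph{Powers of hypercyclic functions for some classical hypercyclic operators}, Integral Equations Operator Theory \textbf{58} (2007), 591--596.

\bibitem{BG} A. Bartoszewicz and S. G{\l}\k{a}b, \emph{Strong algebrability of sets of sequences and functions}, Proc. Amer. Math. Soc. \textbf{141} (2013), 827--835.

\bibitem{Ba} F. Bayart, \emph{Hypercyclic algebras}, J. Funct. Anal. \textbf{276} (2019), 3441--3467; arXiv:1804.01730.

\bibitem{BCoP} F. Bayart, F. Costa J\'unior and D. Papathanasiou, \emph{Baire theorem and hypercyclic algebras}, Adv. Math. \textbf{376} (2021); arXiv:1910.05000.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

\bibitem{BC} L. Bernal-Gonz\'alez and M. C. Calder\'on-Moreno, \emph{Hypercyclic algebras for $D$-multiples of convolution operators}, Proc. Amer. Math. Soc. \textbf{147} (2019).

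\bibitem{BCP1} J. B\`es, J. A. Conejero and D. Papathanasiou, \emph{Convolution operators supporting hypercyclic algebras}, J. Math. Anal. Appl. \textbf{445} (2017), 1232--1238.

\bibitem{BCP2} J. B\`es, J. A. Conejero and D. Papathanasiou, \emph{Hypercyclic algebras for convolution and composition operators}, J. Funct. Anal. \textbf{274} (2018); arXiv:1706.08022.

\bibitem{BEP} J. B\`es, R. Ernst and A. Prieto, \emph{Hypercyclic algebras for convolution operators of unimodular constant term}, J. Math. Anal. Appl. \textbf{483} (2020); arXiv:1905.03157.

\bibitem{BP} J. B\`es and D. Papathanasiou, \emph{Algebrable sets of hypercyclic vectors for convolution operators}, Israel J. Math. \textbf{238} (2020); arXiv:1706.08651.

\bibitem{BoG} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Upper frequent hypercyclicity and related notions}, Rev. Mat. Complut. \textbf{31} (2018), 673--711.

\bibitem{CR} F. Costa Jr. and \'A. Rocha, \emph{Existence of hypercyclic algebras in Fr\'echet algebras}, preprint (2026), arXiv:2609.13983.

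\bibitem{FG} J. Falc\'o and K.-G. Grosse-Erdmann, \emph{Algebrability of the set of hypercyclic vectors for backward shift operators}, Adv. Math. \textbf{366} (2020).

\bibitem{GS} G. Godefroy and J. H. Shapiro, \emph{Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. \textbf{98} (1991), 229--269.

\bibitem{My} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. \textbf{55} (1964), 139--147.

\bibitem{Sh} S. Shkarin, \emph{On the set of hypercyclic vectors for the differentiation operator}, Israel J. Math. \textbf{180} (2010), 271--283.

\end{thebibliography}
\end{document}
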